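\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{definition}[equation]{Definition}
\newtheorem{hypothesis}[equation]{Hypothesis}
\newtheorem{notation}[equation]{Notation}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\calO}{\mathcal O}
\newcommand{\eps}{\varepsilon}

\begin{document}

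\title{On the subfields of matrix rings over the free skew field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $D$ be the free skew field over an algebraically closed field of characteristic zero. We study the curves whose function fields embed in $M_n(D)$. We prove that such a curve has gonality at most $2n$, and that this is optimal for every $n$. The curve also admits a map of degree at most $n$ onto a curve whose genus is bounded in terms of $n$. In genus at least $8$, the curves that occur for $n=2$ are exactly the hyperelliptic and the bielliptic ones.
\end{abstract}

\tableofcontents

\section*{Introduction}

G.~Bergman \cite{bergman} proved that the centralizer of a nonscalar element of a free algebra is a polynomial ring in one variable. For the free skew field $D$, P.~M.~Cohn \cite{cohn78} showed that such centralizers are commutative and conjectured that they are rational function fields; A.~Schofield \cite[Theorem~11.6]{schofield} showed that they are function fields of curves. H.~Derksen and J.~Vol\v ci\v c \cite{DV} disproved the conjecture. Very recently, Vol\v ci\v c \cite{volcic} studied the relations among the eigenvalues of a noncommutative rational function, and deduced that over $\mathbb C$ the curves that occur are precisely those of genus $0$ and $1$.

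The picture changes when we pass from elements to matrices. Let $k$ be the ground field, algebraically closed of characteristic zero. The function field of a curve $C$ embeds in $M_n(k(t))$ when $n$ is the gonality of $C$, so every curve appears for some $n$. Cohn's problem then becomes that of finding
\[
\nu(C)=\min\{n\mid k(C)\text{ embeds in }M_n(D)\}.
\]
Vol\v ci\v c's theorem describes the curves with $\nu(C)=1$. We know of no earlier work on the other values of $\nu$, and in particular of no curve for which $\nu(C)>2$ had been shown.

In this paper, we find the optimal comparison between $\nu$ and the gonality:
\[
\tfrac12\gon(C)\le \nu(C)\le \gon(C).
\]
Each inequality is an equality for suitable curves with any prescribed value of $\nu$ (Theorem~\ref{T:main} and Corollary~\ref{C:sharp}). We show moreover that $C$ maps with degree at most $\nu(C)$ onto a curve of genus less than $32\,\nu(C)^5$. Finally, a curve of genus at least $8$ has $\nu(C)\le2$ if and only if it is hyperelliptic or bielliptic (Theorem~\ref{T:two}). These results stop short of a formula for $\nu(C)$; for example, we do not decide whether a general curve of genus $3$ has $\nu=2$ or $\nu=3$.

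The statements resemble known theorems on curves with infinitely many points of degree $n$ over a number field: the gonality bound of Abramovich--Harris and Frey \cite{AH,frey}, the structure theorem of Kadets and Vogt \cite{KV}, and the theorem of Harris and Silverman \cite{HS} for $n=2$. Our proofs use no arithmetic.

Here is the idea. When we substitute $m\times m$ matrices for the free variables, the joint eigenvalues of the functions on $C$ form a divisor of degree $nm$. It depends rationally on the matrices, so its class is constant. This alone says little, because $m$ must be taken very large. We therefore choose the matrices in a valued division algebra that is a tensor product of quaternion algebras. The $nm$ eigenvalues then cluster around at most $n$ points of $C$, and the dominant ones have at most $2n$ different leading terms, however large $m$ is. The leading term of Abel's relation is a function of degree at most $2n$. The finer results require two more arguments.
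\begin{itemize}
\item[(a)] If all functions of small degree come from a quotient of $C$, its ramification forces a symmetry on the leading terms. Replacing quaternions by symbol algebras of large prime degree, we use this symmetry to bound the degree of the quotient map by $n$.
\item[(b)] For $n=2$ we need to compare the primes $2$ and $3$, whose clusters could lie at different points of $C$. We first degenerate the embedding so that the points are the same for all primes.
\end{itemize}

Testing generic matrices on such valued algebras is the method of Amitsur \cite{amitsur}; Reichstein and Youssin \cite{RY} obtained related restrictions on characteristic polynomials in generic division algebras. The degeneration in (b) rests on Lazard elimination and on expansions as pseudo-differential operators, which were applied to the free field by Herbera and S\'anchez \cite{HSa}. For the converse statements we need elliptic function fields inside $D$, as in \cite{volcic}. We obtain them from an explicit formula that extends the commuting operators of Dixmier \cite{dixmier} and works in every noncommutative skew field.

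\subsection*{Plan of the paper}

Section~\ref{S:free} recalls the properties of $D$ that we use and specializes it to symbol algebras. In Section~\ref{S:spectral} we count the leading terms of the eigenvalues and turn Abel's relation into functions on $C$.

Section~\ref{S:bounds} contains the results for general $n$. We prove the bounds in Subsection~\ref{SS:bounds} and their optimality in Subsection~\ref{SS:sharp}.

In Section~\ref{S:two} we carry out the degeneration (b) and treat the case $n=2$.

\section{Free skew fields}\label{S:free}

A finitely generated subalgebra of the free skew field can be mapped to many division algebras of finite degree. In this section we single out the ones that we need.

\subsection{Setup}

\begin{notation}
The field $k$ is algebraically closed of characteristic zero. All rings are $k$-algebras, and all homomorphisms are unital and $k$-linear. We write $\mu_e\subset k^\times$ for the group of $e$-th roots of unity.

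Curves are smooth, projective and connected. We fix a curve $C$ of genus $g(C)$ and put $K=k(C)$. The degree of $f\in K\setminus k$ is $[K:k(f)]$, and $\gon(C)$ is the least such degree. An \emph{affine model} is the coordinate ring $B\subset K$ of a nonempty affine open subset of $C$.
\end{notation}

We will use Castelnuovo's inequality \cite[Theorem~3.11.3]{stichtenoth}. If a function field of genus $g$ is generated by two subfields of genera $g_1,g_2$ and of indices $d_1,d_2$, then
\begin{equation}\label{E:castelnuovo}
g\le d_1g_1+d_2g_2+(d_1-1)(d_2-1).
\end{equation}

\begin{notation}
For a countably infinite set $X$, let $D(X)$ be the universal skew field of fractions of the free algebra $k\langle X\rangle$. We write $D$ when $X$ is irrelevant. Nothing changes if one uses any other number of generators greater than one, since the free skew field on two generators contains a copy of $D$.
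\end{notation}

\begin{proposition}\label{P:facts}
The skew field $D(X)$ has the following properties.
\begin{itemize}
\item[\emph{(a)}] Let $\rho$ be a homomorphism from $k\langle X\rangle$ to a skew field, and let $A$ be a square matrix such that $\rho(A)$ is invertible. Then $A$ is invertible over $D(X)$, and $\rho$ extends to the subalgebra generated by $X$ and the entries of $A^{-1}$.
\item[\emph{(b)}] A homomorphism from $k\langle X\rangle$ to any ring extends to $D(X)$ if it inverts every square matrix that is invertible over $D(X)$.
\item[\emph{(c)}] The center of $D(X)$ is $k$.
\item[\emph{(d)}] Any finite subset of $D(X)$ lies in the $k$-span of the entries of $A^{-1}$, for a square matrix $A$ over $k\langle X\rangle$. We may choose $A$ so that, for every sufficiently large $m$, it is invertible at some tuple of $m\times m$ matrices over $k$.
\end{itemize}
\end{proposition}
\begin{proof}
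For (a)--(c), see \cite[Section~7.2, Corollaries~7.5.14 and~7.9.7]{cohn06}. For one element, (d) is \cite[Lemma~2.1]{BV}, a consequence of \cite{DM}; for several elements we take a direct sum.
\end{proof}

\subsection{Specialization to symbol algebras}

\begin{construction}\label{Cs:symbol}
Let $\ell$ be a prime, $\zeta$ a primitive $\ell$-th root of unity, and $r\ge1$. Put $m=\ell^r$ and $F=k(z_1,\dots,z_{2r})$. Let $\Delta$ be the $F$-algebra generated by $\xi_1,\dots,\xi_{2r}$, subject to
\[
\xi_i^\ell=z_i,\qquad \xi_{2i}\xi_{2i-1}=\zeta\,\xi_{2i-1}\xi_{2i},
\]
all other pairs of generators commuting. It is a tensor product of $r$ symbol algebras, hence central simple of degree $m$.

Let $\Omega=k((\eps^{\RR}))$ be the field of Hahn series, with its valuation $v$. It is complete and algebraically closed, with residue field $k$. We write $[a]_\gamma\in k$ for the coefficient of $\eps^\gamma$ in $a\in\Omega$. We embed $F$ in $\Omega$ by sending the $z_i$ to powers of $\eps$ whose exponents are linearly independent over $\mathbb Q$. Let $\Gamma$ be the group generated by these exponents. The field $\widehat F=k((\eps^\Gamma))$ is henselian.

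Put $\widehat\Delta=\Delta\otimes_F\widehat F$, and give $\xi_i$ the value $v(z_i)/\ell$. The $m^2$ monomials in the standard basis of $\widehat\Delta$ then have values in distinct cosets of $\Gamma$. Hence every nonzero element has a unique term of least value, and these terms multiply. It follows that $\widehat\Delta$, and so $\Delta$, is a division algebra, with a valuation whose value group is $\ell^{-1}\Gamma$. Since $\widehat F$ is henselian, the reduced norm satisfies $v(\Nrd a)=m\,v(a)$.
\end{construction}

\begin{definition}
An \emph{$\ell$-specialization of size $n$} is an injective homomorphism $\psi:B\to M_n(\Delta)$, where $B$ is an affine model and $\Delta$ is as above for some $r$.
\end{definition}

Injectivity can be certified by finitely many identities.

\begin{lemma}\label{L:injective}
Let $\psi:B\to M_n(\Delta)$ be a homomorphism and let $t\in B$. If $1,\psi(t),\dots,\psi(t)^n$ are linearly independent over $k$, then $\psi$ is injective.
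\end{lemma}
\begin{proof}
Otherwise $\psi(B)$ has finite dimension over $k$, and $T=\psi(t)$ has a minimal polynomial $\prod_{i=1}^e(\lambda-a_i)$ with $a_i\in k$. The images of the partial products $\prod_{i\le j}(T-a_i)$ form a decreasing chain of subspaces of $\Delta^n$. The chain is strict, since a factor that does not shrink the image could be omitted. Hence $e\le n$, a contradiction.
\end{proof}

\begin{proposition}\label{P:specialize}
If $K$ embeds in $M_n(D)$, then there is an $\ell$-specialization of size $n$ for every prime $\ell$.
\end{proposition}
\begin{proof}
We first claim that every finitely generated subalgebra $R\subset D$ admits a homomorphism to $\Delta$ when $r$ is large. Take $A$ as in Proposition~\ref{P:facts}(d) for generators of $R$. The reduced norm of the value of $A$ is a polynomial function on the $F$-vector space of tuples in $\Delta$. It is nonzero, as one sees after splitting $\Delta$. Since $F$ is infinite, $A$ is invertible at some tuple in $\Delta$, and Proposition~\ref{P:facts}(a) proves the claim.

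Now let $\varphi:K\to M_n(D)$ be an embedding. Choose an affine model $B$ and $t\in B\setminus k$. The ring $M_n(D)$ is simple with center $k$, and the powers of $\varphi(t)$ are linearly independent over $k$. By the density theorem, there are finitely many $A_{ij},A'_{ij}\in M_n(D)$ such that
\begin{equation}\label{E:certificate}
\sum_j A_{ij}\,\varphi(t)^{i'}A'_{ij}=\begin{cases}1&i=i',\\0&i\ne i',\end{cases}
\qquad 0\le i,i'\le n.
\end{equation}
Apply the claim to the algebra generated by the entries of these matrices and of the images of generators of $B$. The resulting homomorphism $B\to M_n(\Delta)$ still satisfies \eqref{E:certificate}, so it is injective by Lemma~\ref{L:injective}.
\end{proof}

\section{Spectral divisors}\label{S:spectral}

The joint eigenvalues of an $\ell$-specialization form a divisor on $C$, whose degree we do not control. We show that its leading terms are few, and that they give rise to functions on $C$.

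\subsection{Leading terms}

\begin{hypothesis}
In this section we fix an $\ell$-specialization $\psi:B\to M_n(\Delta)$. For each $c\in C(k)$ we also fix a uniformizer $t_c$ of the completed local ring at $c$.
\end{hypothesis}

\begin{definition}
After splitting $\Delta$ over $\Omega$, we may put the matrices in $\psi(B)$ simultaneously in triangular form. The diagonal entries are $nm$ homomorphisms $B\to\Omega$. They form a multiset $S$ of points of $C(\Omega)$, the \emph{spectral divisor}, and
\begin{equation}\label{E:trace}
\sum_{P\in S}b(P)=\Trd\psi(b)\in F\qquad(b\in B).
\end{equation}
Each $P\in C(\Omega)$ reduces to a point $\bar P\in C(k)$. If $\bar P=c$, then $t_c(P)$ is a well-defined element of $\Omega$ of positive valuation, and it vanishes only if $P=c$.

We call $c$ \emph{active} if some $P\in S$ satisfies $\bar P=c$ and $P\ne c$. Active points exist: if all points of $S$ were constant, a nonzero $b$ vanishing at them would have nilpotent image. For $c$ active, we put
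\[
v_c=\min\{v(t_c(P))\mid P\in S,\ \bar P=c\}.
\]
Let $\Theta_c$ be the multiset of the leading coefficients $[t_c(P)]_{v_c}\in k^\times$ of the points attaining this minimum, and let $N_c$ be the number of its distinct elements.
\end{definition}

\begin{proposition}\label{P:leading}
We have $\sum_{P\in S}\bar P=m\,Z(\psi)$ for an effective divisor $Z(\psi)=\sum_c n_c\,c$ of degree $n$. For each active $c$, one of the following holds:
\begin{itemize}
\item[\emph{(i)}] $N_c\le n_c$;
\item[\emph{(ii)}] $\Theta_c$ is stable under $\mu_\ell$, and $N_c\le\ell n_c$.
\end{itemize}
\end{proposition}
\begin{proof}
Take a composition series of $\widehat\Delta^n$ for the commuting actions of $B$ and $\widehat\Delta$. Let $V_i$ be the factors and $n_i$ their dimensions over $\widehat\Delta$. By Schur's lemma, the image of $B\otimes_k\widehat F$ in $\mathrm{End}_{\widehat\Delta}(V_i)=M_{n_i}(\widehat\Delta)$ is a finite field extension $L_i$ of $\widehat F$. The factor $V_i$ contributes $mn_i$ points to $S$, namely the $\widehat F$-embeddings of $L_i$ in $\Omega$, taken with equal multiplicities. These embeddings induce the same valuation on $L_i$, with residue field $k$. So the points have the same reduction $c_i$, and the first assertion holds with $n_c=\sum_{c_i=c}n_i$.

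Fix an active point $c$. Changing $t_c$ by terms of higher order does not affect $\Theta_c$, so we may assume $t_c\in K$. Consider a factor $V_i$ that contributes to $\Theta_c$. Its points are not constant, so $B\to L_i$ extends to $K$. Let $\theta_i\in L_i$ be the image of $t_c$; it has valuation $v_c$.

The reduced norm of $\theta_i\in M_{n_i}(\widehat\Delta)$ has valuation $mn_iv_c$. By Gaussian elimination, it is up to sign the reduced norm of an element of $\widehat\Delta$. Hence $n_iv_c\in\ell^{-1}\Gamma$. In other words, the order $o$ of $v_c$ in $\RR/\Gamma$ divides $\ell n_i$.

The unit $\theta_i^o\eps^{-ov_c}$ of $L_i$ has the same residue under all embeddings. So $V_i$ contributes at most $o$ distinct elements to $\Theta_c$. If $\ell\nmid o$, then $o\le n_i$ for all these $i$, and (i) follows by summation. In any case $N_c\le\ell n_c$.

Suppose that $\ell\mid o$. As $k^\times$ is divisible, there is a character $\chi:\RR/\Gamma\to k^\times$ with $\chi(v_c)=\zeta$. The automorphism $\sum a_\gamma\eps^\gamma\mapsto\sum\chi(\gamma)a_\gamma\eps^\gamma$ of $\Omega$ fixes $\widehat F$. It therefore permutes $S$, preserving reductions and valuations, and it multiplies $\Theta_c$ by $\zeta$. This gives (ii).
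\end{proof}

\subsection{Abel's relation}

\begin{notation}
For $c$ active and $j\ge1$, put
\[
p_j(c)=\sum_{P\in S,\ \bar P=c}t_c(P)^j\in\Omega,\qquad
\sigma_j(c)=\sum_{\theta\in\Theta_c}\theta^j\in k.
\]
Then $v(p_j(c))\ge jv_c$ and $[p_j(c)]_{jv_c}=\sigma_j(c)$.
\end{notation}

\begin{proposition}\label{P:abel}
For every $\gamma>0$ there is a function $h_\gamma\in K$, regular outside the active points, whose principal part at each active point $c$ is
\[
\sum_{j\ge1}\frac{[p_j(c)]_\gamma}{j}\,t_c^{-j}.
\]
Its pole at $c$ has order at most $\gamma/v_c$. If $\gamma=jv_c$ and $\sigma_j(c)\ne0$, the order is exactly $j$.
\end{proposition}
\begin{proof}
In characteristic zero, the coordinate ring of $\Sym^{nm}(\Spec B)$ is generated by the sums $\sum_i b(P_i)$ with $b\in B$. By \eqref{E:trace}, $S$ is therefore an $F$-point of $\Sym^{nm}C$. Its class in $\Pic^{nm}(C)$ is a $k$-point, because $F$ is purely transcendental and an abelian variety contains no rational curve. This class is thus equal to its own reduction. In the Jacobian $J$ of $C$ we obtain
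\[
\sum_{P\in S}[P-\bar P]=0,
\]
and each summand is a point of the formal group of $J$.

Let $\omega$ be a holomorphic differential on $C$, with expansion $\sum_{j\ge1}a_{c,j}t_c^{j-1}dt_c$ at $c$. It is the pullback of one invariant form on $J$ under all the maps $P\mapsto[P-c]$. The formal primitive of this invariant form is a homomorphism from the formal group of $J$ to the additive group. Its coefficients lie in $k$, so it converges on the maximal ideal of the valuation ring of $\Omega$. Applying it to the relation above gives
\[
\sum_c\sum_{j\ge1}\frac{a_{c,j}}{j}\,p_j(c)=0.
\]
Take the coefficient of $\eps^\gamma$, to which only the $j\le\gamma/v_c$ contribute. We find that the residues of the products of $\omega$ with the proposed principal parts add up to zero. Since this holds for all $\omega$, the function $h_\gamma$ exists by Serre duality. The remaining assertions can be read off from the principal parts.
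\end{proof}

\begin{corollary}\label{C:first}
Let $\gamma_0$ be the minimum of $v(p_j(c))$ over all active $c$ and all $j\ge1$. Then $\gamma_0\le N_cv_c$ for every active $c$. The function $h_{\gamma_0}$ is not constant, and its polar divisor is at most $\sum_{c\ \mathrm{active}}N_c\,c\le\ell Z(\psi)$.
\end{corollary}
\begin{proof}
The elements of $\Theta_c$ and their multiplicities are nonzero in $k$. By the Vandermonde determinant, $\sigma_j(c)\ne0$ for some $j\le N_c$. Since $v(p_j(c))$ tends to infinity with $j$, the minimum is attained, and it is at most $N_cv_c$. By the choice of $\gamma_0$, one of the principal parts of $h_{\gamma_0}$ is nonzero. The bounds on the poles follow from Propositions~\ref{P:abel} and~\ref{P:leading}.
\end{proof}

\section{Gonality and coverings}\label{S:bounds}

We now apply the previous section twice, first with $\ell=2$ and then with a prime larger than $2n$. We then construct embeddings which show that the gonality bound cannot be improved.

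\subsection{The bounds}\label{SS:bounds}

\begin{theorem}\label{T:main}
Suppose that $k(C)$ embeds in $M_n(D)$.
\begin{itemize}
\item[\emph{(a)}] There is a nonconstant function on $C$ of degree at most $2n$, with at most $n$ distinct poles. In particular, $\gon(C)\le2n$.
\item[\emph{(b)}] There is a finite morphism $\pi:C\to C_0$ of degree at most $n$, with $g(C_0)<32n^5$, such that every function on $C$ of degree at most $2n$ comes from $C_0$.
\end{itemize}
\end{theorem}
\begin{proof}
Statement (a) follows from Proposition~\ref{P:specialize} and Corollary~\ref{C:first} with $\ell=2$.

For (b), put $M=16n^4$. Let $K_0=k(C_0)$ be the subfield of $K$ generated by all functions of degree at most $M$, and let $\pi:C\to C_0$ be the corresponding morphism. By (a), $\deg\pi\le2n$.

We first bound the genus. Start with $K_1=k(f_1)$, where $\deg f_1\le2n$, and reach $K_0$ by successive extensions $K_{i+1}=K_i(f_{i+1})$ with $\deg f_{i+1}\le M$. Let $d_i=[K_{i+1}:K_i]$ and let $g_i$ be the genus of $K_i$. By \eqref{E:castelnuovo},
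\[
g_{i+1}+M-1\le d_i\,(g_i+M-1).
\]
Since $\prod d_i\le2n$, we get $g(C_0)\le(2n-1)(M-1)<32n^5$.

It remains to prove that $\deg\pi\le n$. Choose a prime $\ell$ with $2n<\ell<4n$, and an $\ell$-specialization of size $n$. Let $e_c$ be the ramification index of $\pi$ at $c$; it is less than $\ell$, hence prime to $\ell$. Choose $t_c$ so that $t_c^{e_c}$ is a uniformizer at $\pi(c)$.

The function $h_{\gamma_0}$ has degree at most $\ell n\le M$, so it comes from $C_0$. Let $c_0\in C_0$ be one of its poles, and let $c$ be any point above $c_0$. The pole of $h_{\gamma_0}$ at $c$ has order at least $e_c$. Thus $c$ is active and $e_cv_c\le\gamma_0$.

Let $1\le j\le e_cN_c$. By Corollary~\ref{C:first}, the order of the pole of $h_{jv_c}$ at an active point $c'$ is at most
\[
jv_c/v_{c'}\le N_c\gamma_0/v_{c'}\le N_cN_{c'}.
\]
Summing over $c'$, we see that the polar divisor of $h_{jv_c}$ has degree at most $(\ell n)^2<M$. So this function also comes from $C_0$, and its expansion at $c$ involves only powers of $t_c^{e_c}$. We conclude that
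\begin{equation}\label{E:vanishing}
\sigma_j(c)=0\quad\text{whenever } j\le e_cN_c\text{ and }e_c\nmid j.
\end{equation}

Fix $a$ with $1\le a<e_c$, and use \eqref{E:vanishing} for $j=a+ie_c$, $0\le i<N_c$. The powers $\theta^{e_c}$ take at most $N_c$ values. By the Vandermonde determinant, for each such value $\eta$ we have
\[
\sum_{\theta\in\Theta_c,\ \theta^{e_c}=\eta}\theta^a=0.
\]
As this holds for all $a$, the multiplicity of $\theta$ in $\Theta_c$ is constant on each coset of $\mu_{e_c}$. That is, $\Theta_c$ is stable under $\mu_{e_c}$.

In case (i) of Proposition~\ref{P:leading}, this gives $e_c\le N_c\le n_c$. In case (ii), $\Theta_c$ is stable under $\mu_{\ell e_c}$, so $\ell e_c\le N_c\le\ell n_c$. Either way $e_c\le n_c$, and
\[
\deg\pi=\sum_{\pi(c)=c_0}e_c\le\sum_cn_c=n.\qedhere
\]
\end{proof}

\begin{corollary}
A general curve $C$ of genus $g\ge2$ satisfies $(g+1)/3\le\nu(C)\le(g+3)/2$.
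\end{corollary}
\begin{proof}
The upper bound is the classical one for the gonality. Put $n=\nu(C)$. By the Riemann--Hurwitz formula, the function in Theorem~\ref{T:main}(a) has at most $2g-2+3n$ finite branch points. Up to affine transformations of the target, such covers depend on at most $2g-4+3n$ parameters. This number must be at least $3g-3$.
\end{proof}

\subsection{Construction of embeddings}\label{SS:sharp}

When $xy-yx=1$, the following pair is that of Dixmier \cite{dixmier}. The formulas have the shape of the chord construction on a cubic, with $w$ in the role of the slope.

\begin{lemma}\label{L:dixmier}
Let $a,b\in k$, and let $x,y$ be elements of a ring in which $q=xy-yx$ is invertible. Put
\[
\Phi=y^2-x^3-ax-b,\quad w=-q^{-1}\Phi,\quad
\alpha=w^2-x-q^{-1}xq,\quad \beta=y-xw+w\alpha.
\]
Then $\alpha\beta=\beta\alpha$ and $\beta^2=\alpha^3+a\alpha+b$.
\end{lemma}
\begin{proof}
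Put $x'=q^{-1}xq$ and $y'=q^{-1}yq$, so that $x'y'-y'x'=q$. We compute $x\Phi-\Phi x$ and $y\Phi-\Phi y$ in two ways, from the definition of $\Phi$ and from $\Phi=-qw$. This gives
\begin{align}
wx-x'w&=y+y',\label{E:d1}\\
wy-y'w&=x'^2+x'x+x^2+a.\label{E:d2}
\end{align}
Multiply \eqref{E:d1} on the right by $w$ and subtract the result from \eqref{E:d2}. We obtain
\begin{equation}\label{E:d3}
wy-wxw+x'\alpha=x^2+a-yw.
\end{equation}

By \eqref{E:d1}, we also have $\beta=-y'-wx'+\alpha w$. Using one expression for $\beta$ in each product, and then \eqref{E:d3} and \eqref{E:d2}, we find
\begin{align*}
\alpha\beta-\beta\alpha&=\alpha(y-xw)+(y'+wx')\alpha\\
&=w(wy-wxw+x'\alpha)+(x^2+x'x+y'w)w-(x+x')y-y'(x+x')\\
&=wx^2-x'^2w-(x+x')y-y'(x+x').
\end{align*}
By \eqref{E:d1} again, $wx^2-x'^2w=(y+y')x+x'(y+y')$. The last line is therefore $(yx-xy)+(x'y'-y'x')=0$.

Since $w^2=\alpha+x+x'$, we may rewrite \eqref{E:d3} as $yw+w\beta=x^2+x\alpha+\alpha^2+a$. Multiply this on the left by $x$, and subtract its product on the right with $\alpha$:
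\[
x^3+ax-\alpha^3-a\alpha=xyw+xw\beta-yw\alpha-w\beta\alpha.
\]
On the other hand, $y-\beta=xw-w\alpha$ gives
\[
y^2-\beta^2=y(y-\beta)+(y-\beta)\beta=yxw-yw\alpha+xw\beta-w\alpha\beta.
\]
Subtracting, we get $\Phi-(\beta^2-\alpha^3-a\alpha-b)=-qw=\Phi$.
\end{proof}

\begin{proposition}\label{P:embed}
Let $\Lambda$ be any noncommutative skew field over $k$. If $C$ admits a morphism of degree $n$ onto a curve $E$ of genus at most one, then $k(C)$ embeds in $M_n(\Lambda)$.
\end{proposition}
\begin{proof}
The regular representation embeds $k(C)$ in $M_n(k(E))$, so it suffices to embed $k(E)$ in $\Lambda$. Every element of $\Lambda\setminus k$ is transcendental over $k$, which settles genus zero. In genus one, take $a,b$ from a Weierstrass equation of $E$. We need noncommuting $x,y$ for which the element $\alpha$ of Lemma~\ref{L:dixmier} is not in $k$.

Start with any noncommuting pair, and replace $y$ by $y+\lambda$ with $\lambda\in k$. Then $q$ is unchanged, and $\alpha$ becomes a polynomial in $\lambda$ with leading term $q^{-2}\lambda^4$. If all its values were in $k$, so would be its coefficients. We would get $q\in k$, and then $y\in k$ from the coefficient $4q^{-2}y$ of $\lambda^3$. This is absurd.
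\end{proof}

\begin{corollary}\label{C:sharp}
Let $n\ge2$, and let $C\to E$ be a morphism of degree $n$ with no intermediate cover.
\begin{itemize}
\item[\emph{(a)}] If $g(E)=1$ and $g(C)\ge2n^2$, then $\nu(C)=n$ and $\gon(C)=2n$.
\item[\emph{(b)}] If $E=\PP^1$ and $g(C)\ge32n^5$, then $\nu(C)=n=\gon(C)$.
\end{itemize}
\end{corollary}
\begin{proof}
In both cases $\nu(C)\le n$ by Proposition~\ref{P:embed}. A function outside $k(E)$ generates $K$ over $k(E)$, so it has degree greater than $2n$ by \eqref{E:castelnuovo}. This computes the gonality, and (a) follows from Theorem~\ref{T:main}(a).

In case (b), apply Theorem~\ref{T:main}(b) with $\nu(C)$ in place of $n$. Then $C_0\ne C$ by the bound on the genus. Since $n=\gon(C)\le2\nu(C)$, the field $k(C_0)$ contains $k(E)$. Hence $C_0=E$, and $n=\deg\pi\le\nu(C)$.
\end{proof}

Such covers exist in arbitrarily large genus; one may take those with full symmetric monodromy group. For $n=1$, the two equalities are realized by the curves of genus one and zero.

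\begin{remark}
One cannot always take $g(C_0)\le1$ in Theorem~\ref{T:main}(b). A family of effective divisors of degree $n$ on $C$, without base point and parametrized by an elliptic curve $E$, embeds $k(C)$ in $M_n(k(E))\subset M_n(D)$. Debarre and Fahlaoui \cite{DF} constructed such curves that have no map of degree at most $n$ onto a curve of genus at most one.
\end{remark}

\section{Matrices of size two}\label{S:two}

So far the divisor $Z(\psi)$ may depend on $\ell$. In the first two subsections we remove this dependence, for any size $n=\nu(C)$. We then combine the primes $2$ and $3$ when $n=2$.

\subsection{Elimination of a variable}

\begin{construction}
Let $x\in X$. Let $Y$ be the set of symbols $y_j$, for $y\in X\setminus\{x\}$ and $j\ge0$, and let $\delta$ be the derivation of $k\langle Y\rangle$ with $\delta(y_j)=y_{j+1}$. Sending $y_j$ to $(\mathrm{ad}\,x)^j(y)$ identifies the twisted polynomial ring $k\langle Y\rangle[x;\delta]$ with $k\langle X\rangle$. The derivation extends to $D(Y)$, by Proposition~\ref{P:facts}(b) applied to the dual numbers over $D(Y)$.
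\end{construction}

The next lemma is known (compare \cite{HSa}); we include its short proof.

\begin{lemma}\label{L:ore}
The skew field $D(X)$ is the Ore field of fractions of $D(Y)[x;\delta]$.
\end{lemma}
\begin{proof}
Let $D'\subset D(X)$ be the skew subfield generated by the $(\mathrm{ad}\,x)^j(y)$. It is fixed by the automorphisms $x\mapsto x+a$ with $a\in k$. A polynomial relation for $x$ over $D'$ would thus hold for all $x+a$, and its leading coefficient would vanish. So the powers of $x$ are left linearly independent over $D'$.

Let $A$ be a square matrix over $k\langle X\rangle$ that is invertible over $D(X)$. On row vectors of degree at most $j$ in $x$, right multiplication by $A$ is given by a rectangular matrix $A_j$ over $k\langle Y\rangle$. Its rows are independent over $D'$, hence over $D(Y)$ by Proposition~\ref{P:facts}(a). Therefore $A$ annihilates no nonzero row over $D(Y)[x;\delta]$, and it is invertible over the Ore field. By Proposition~\ref{P:facts}(b), $D(X)$ maps to the Ore field. The map is onto because $X$ generates the target.
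\end{proof}

\begin{definition}
By Lemma~\ref{L:ore}, every nonzero $u\in D(X)$ expands as a series $\sum_{i\le d}u_ix^i$ in the ring of pseudo-differential operators $D(Y)((x^{-1}))$, with $u_d\ne0$. We put $\deg u=d$ and $\lc(u)=u_d$. The elements of degree at most $0$ form a discrete valuation ring $\calO$ with residue skew field $D(Y)$, on which conjugation by $x$ acts trivially. We call the passage from $(X,u)$ to $(Y,\lc(u))$ an \emph{elimination}. As $Y$ is again countably infinite, it can be repeated.
\end{definition}

\begin{lemma}\label{L:terminate}
Given finitely many nonzero elements of $D(X)$, there is a finite sequence of eliminations that takes all of them into $k$.
\end{lemma}
\begin{proof}
Call $(u_1,\dots,u_e)$ a \emph{chain} if each $u_i$ is a nonzero element of the algebra $R_{i-1}$ generated by $X$ and $u_1^{-1},\dots,u_{i-1}^{-1}$. Every finite set of nonzero elements is contained in a chain.

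An elimination takes a chain to a chain. Indeed, let $R'_i\subset D(Y)$ be generated by $Y$ and $\lc(u_1)^{-1},\dots,\lc(u_i)^{-1}$. We check by induction that $R'_i$ is stable under $\delta$ and that $R_i\subset R'_i((x^{-1}))$. This is clear for $i=0$. If it holds for $i-1$, then $a=\lc(u_i)$ lies in $R'_{i-1}$. The formula $\delta(a^{-1})=-a^{-1}\delta(a)a^{-1}$ gives the stability of $R'_i$. The series $u_i$ is invertible in $R'_i((x^{-1}))$ because its leading coefficient is.

If $u_1\in k$, we may delete it from the chain. By induction on $e$, it suffices to treat a single polynomial $u_1\in k\langle X\rangle$. Give the variables positive integer weights, with finitely many variables of each weight. Always eliminate a variable $x$ of least weight, and give $y_j$ the weight of $y$ plus $j$ times that of $x$. There remain finitely many variables of each weight, and the weighted degree of $u_1$ does not increase. Each step removes one variable of least weight, so the least weight tends to infinity. Once it exceeds the original weighted degree of $u_1$, the polynomial has become a scalar.
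\end{proof}

\subsection{Degeneration of an embedding}

\begin{lemma}\label{L:degenerate}
Let $n=\nu(C)$. There are an elimination, with valuation ring $\calO\subset D(X)$, an embedding $\varphi:K\to M_n(D(X))$ and an affine model $B$, such that $\varphi(B)\subset M_n(\calO)$ and the reduction $\bar\varphi:B\to M_n(D(Y))$ is not injective.
\end{lemma}
\begin{proof}
We view an embedding as a right action of $K$ on a left $D(X)$-vector space $V$ of dimension $n$. Fix $t\in K\setminus k$, and consider any elimination.

We first find a stable lattice. Each vector $\mathbf e$ in a basis of $V$ satisfies a relation $\sum_{i=0}^e a_i\mathbf e\,t^i=0$, where the $a_i$ lie in $\calO$ and one of them is a unit. Choose $\lambda\in k$ such that $\sum a_i\lambda^i$ is a unit for each of these relations, and put $u=(t-\lambda)^{-1}$. Multiplying by $u^e$ gives a relation in $u$ over $\calO$ whose leading coefficient is this unit. So $\sum_j\calO\,\mathbf e\,u^j$ is finitely generated over $\calO$. The integral closure $B$ of $k[u]$ in $K$ is finite over $k[u]$. Hence the basis generates a $B$-stable $\calO$-lattice $L\subset V$.

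Let $\bar L$ be its reduction, of dimension $n$ over $D(Y)$. If $\bar L$ is a torsion $B$-module, we are done. Otherwise, the nonzero elements of $B$ act injectively, hence bijectively, on the quotient of $\bar L$ by its torsion. This quotient is then a nonzero $K$-module, so it is all of $\bar L$ by the minimality of $n$. By Nakayama's lemma, $K$ preserves $L$. We may now replace $V$ by $\bar L$ and perform another elimination.

We claim that the torsion case is reached for a suitable sequence of eliminations. Fix at the outset a nontrivial relation $\sum a_i\mathbf e\,t^i=0$ with $\mathbf e\ne0$, and apply Lemma~\ref{L:terminate} to its nonzero coefficients. At a step that is not of torsion type, write $\mathbf e=x^d\mathbf e_0$ with $\mathbf e_0\in L$ of nonzero reduction. Multiplying the relation on the left by a power of $x$ and reducing, we obtain a nontrivial relation for $\bar{\mathbf e}_0$ whose $i$-th coefficient is $0$ or $\lc(a_i)$. If no step were of torsion type, we would end with a nonzero element of $k[t]$ that annihilates a nonzero vector of a $K$-module. This is impossible.
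\end{proof}

\begin{proposition}\label{P:common}
Let $n=\nu(C)$. There is an effective divisor $Z$ of degree $n$ on $C$ such that, for every prime $\ell$, some $\ell$-specialization $\psi$ of size $n$ has $Z(\psi)=Z$.
\end{proposition}
\begin{proof}
Take $\varphi$ as in Lemma~\ref{L:degenerate}. Its reduction factors through a finite-dimensional quotient of $B$. After conjugating by a matrix over $D(Y)\subset\calO$, we may assume that $\bar\varphi(b)$ is block diagonal, with blocks indexed by points $c\in\Spec B$, the block at $c$ being $b(c)$ plus a nilpotent matrix. Let $n_c$ be its size, and put $Z=\sum n_c\,c$. We also fix matrices $A_{ij},A'_{ij}$ as in \eqref{E:certificate}.

Let $s$ be a central variable. The substitution $x\mapsto x+s^{-1}$, with $D(Y)$ fixed, embeds $D(Y)[x;\delta]$ in $D(X)((s))$. It extends to $D(X)$ by Lemma~\ref{L:ore}. The image of any element is of the form $s^jPQ^{-1}$, where $P,Q\in D(X)[s]$ and $Q(0)=1$. For an element of $\calO$ we may take $j=0$, and $P(0)$ is then its residue.

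Write in this form the entries of the $A_{ij}$, of the $A'_{ij}$, and of the images of generators of $B$. Let $R$ be the algebra generated by the coefficients of the polynomials that occur. Given $\ell$, choose a homomorphism $R\to\Delta$ as in the proof of Proposition~\ref{P:specialize}. Applying it to coefficients, we obtain
\[
\Psi:B\longrightarrow M_n\big(\Delta\otimes_FF[s]_{(s)}\big),\qquad
\Trd\Psi(b)\big|_{s=0}=m\sum_cn_c\,b(c),
\]
and \eqref{E:certificate} holds for $\Psi$ over $\Delta\otimes_FF(s)$.

Now substitute for $s$ an element $s_0\in F^\times$, avoiding finitely many poles. The resulting homomorphism $\psi:B\to M_n(\Delta)$ is injective by Lemma~\ref{L:injective}. Finitely many of the sums \eqref{E:trace} are coordinates on $\Sym^{nm}(\Spec B)$. When $v(s_0)$ is large, each of them differs from its value at $s=0$ by an element of positive valuation. The spectral divisor of $\psi$ then reduces to $mZ$.
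\end{proof}

\subsection{Hyperelliptic and bielliptic curves}

\begin{theorem}\label{T:two}
Let $C$ be a curve of genus at least $8$. Then $k(C)$ embeds in $M_2(D)$ if and only if $C$ is a double cover of a curve of genus $0$ or $1$.
\end{theorem}
\begin{proof}
The condition is sufficient by Proposition~\ref{P:embed}. Conversely, suppose that $K$ embeds in $M_2(D)$ and that $C$ is not hyperelliptic. Then $\nu(C)=2$ by Theorem~\ref{T:main}(a). Let $Z$ be the divisor of degree $2$ given by Proposition~\ref{P:common}.

We claim that for $\ell=2$ and $\ell=3$ there is a function $f_\ell$ whose polar divisor is at most $\ell Z$, with equality at one point of $Z$ at least. Take an $\ell$-specialization with $Z(\psi)=Z$.
\begin{itemize}
\item[(i)] Suppose that $Z$ consists of two distinct points. Let $c$ be an active point with $v_c$ minimal. By Proposition~\ref{P:leading}, all elements of $\Theta_c$ have the same $\ell$-th power, so $\sigma_\ell(c)\ne0$. We take $f_\ell=h_{\ell v_c}$.
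\item[(ii)] Suppose that $Z=2c$. If $N_c\le2$, Corollary~\ref{C:first} makes $C$ hyperelliptic. So $\Theta_c$ consists of at most two orbits of $\mu_\ell$, and one of $\sigma_\ell(c)$, $\sigma_{2\ell}(c)$ is nonzero. Accordingly we take $f_\ell=h_{\ell v_c}^2$ or $f_\ell=h_{2\ell v_c}$.
\end{itemize}

The degree of $f_2$ is $3$ or $4$, so every point of $Z$ is a pole of $f_2$. If $f_3$ were in $k(f_2)$, it would be a polynomial in $f_2$. The bound on its poles would force this polynomial to be linear, and then the bound $3Z$ would be attained nowhere. Hence the index $d$ of $k(f_2,f_3)$ in $K$ is a proper divisor of $\deg f_2$; that is, $d=1$ or $d=2$.

Suppose that $d=1$. Let $G(f_2,f_3)=0$ be the irreducible relation; after adding a constant to $f_2$, we may assume $G(0,0)\ne0$. Let $e$ be the degree of $G$ when its variables have weights $2$ and $3$. For general $\lambda\in k$, the polynomial $G(\tau^2,\lambda\tau^3)$ has degree $e$. So $e$ is the intersection number, in the affine plane, of the curve $G=0$ with the cubic parametrized by $(\tau^2,\lambda\tau^3)$. This is at most the number of zeros of $f_3^2-\lambda^2f_2^3$ on $C$, and hence $e\le\deg(6Z)=12$.

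By Baker's theorem (see \cite{beelen}), $g(C)$ is at most the number of interior lattice points of the Newton polygon of $G$. These points satisfy $i,j\ge1$ and $2i+3j<12$, and there are seven such pairs. This contradicts $g(C)\ge8$.

Therefore $d=2$. Let $\pi:C\to C_0$ be the corresponding double cover, and let $c$ be a point at which the pole of $f_3$ has order $3n_c$. If $n_c=1$, this order is odd, so $\pi$ is unramified at $c$. The other point of the fiber is also a pole of $f_3$, so it is the other point of $Z$. If $n_c=2$, then $c$ is the only pole of $f_3$, so $\pi$ is ramified there. In both cases $Z=\pi^*c_0$ with $c_0=\pi(c)$.

As functions on $C_0$, $f_2$ and $f_3$ thus have polar divisors $2c_0$ and $3c_0$. The only possible Weierstrass gap at $c_0$ is $1$, and so $g(C_0)\le1$.
\end{proof}

\end{document}
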